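\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Proof of phase synchronization in hyperchaotic time-delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The evidence for phase synchronization of hyperchaotic time-delay systems has so far been numerical or experimental. We prove that it occurs. For two unidirectionally coupled scalar delay equations with an explicit step feedback, we establish the sequence of phase drift, phase synchronization and generalized synchronization with increasing coupling. Both systems can have arbitrarily many positive Lyapunov exponents and arbitrarily unequal return times, and the response stays hyperchaotic while its phase is locked. We also treat the piecewise linear system in which Senthilkumar, Lakshmanan and Kurths first observed the phenomenon. There we prove generalized synchronization for every delay once the coupling exceeds $1.946$, below the reported onset $2.2$, and show that this bound is within $5\%$ of the best one valid for all positive solutions.
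\end{abstract}

\maketitle

Coupled chaotic oscillators can keep time with each other without following the same trajectory \cite{book,rpk}. In phase synchronization (PS) the phase difference stays bounded while the amplitudes keep their own chaotic motion. In generalized synchronization (GS) the drive determines the response completely. We use the auxiliary system criterion for GS: any two responses to the same drive converge to each other \cite{aux}.

Senthilkumar, Lakshmanan and Kurths found numerically that hyperchaotic delay systems pass from an unsynchronized state to PS and then to GS \cite{slk06,slk08}. PS was later seen in Ikeda systems, in arrays and in electronic circuits \cite{later}. Analytical work on chaotic PS has dealt with systems without delay, such as periodically forced, nearly coherent oscillators \cite{theory} and models whose phase equations decouple by construction \cite{yn}. For a single scalar delay equation, chaos has been proved for step feedback \cite{adh}, for specially constructed smooth feedback \cite{lww} and recently for the Mackey-Glass equation \cite{hlm}. The last result gives a chaotic invariant set near an orbit with one unstable direction. Hyperbolic attractors of delay systems have been examined by numerical tests \cite{kk}. We know of no proof of PS between hyperchaotic delay systems. Even for GS, the available Krasovskii-Lyapunov condition \cite{sl07} does not involve the coupling strength and fails at the parameters of Ref.~\cite{slk06}.

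In this paper we prove that all three regimes occur in the equations of Ref.~\cite{slk06} with a suitable feedback function. We then return to the original feedback function and confine its GS threshold to a narrow interval. The reduction of step feedback to a map of crossing times goes back to Ref.~\cite{adh}, and pulses circulating in a long delay loop are familiar as temporal localized states \cite{yrsw}. The main new step is to control a train of interacting chaotic pulses for all time.

The drive $x_1$ and the response $x_2$ obey
\begin{subequations}\label{sys}
\begin{align}
\dot x_1(t)&=-ax_1(t)+b_1f(x_1(t-\tau)),\\
\dot x_2(t)&=-ax_2(t)+b_2f(x_2(t-\tau))+b_3f(x_1(t-\tau)).
\end{align}
\end{subequations}
We first take $a=b_1=1$, $b_2=1-\Delta$, and
\begin{equation}\label{step}
f(x)=\begin{cases}
16/3+\delta,& x<3/2,\\
16/3,& 3/2\le x<2,\\
3,& 2\le x\le4,\\
2/3,& 4<x\le 43/9,\\
242/27,& 43/9<x\le5,\\
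0,& x>5.
\end{cases}
\end{equation}
The method of steps gives a unique solution for all continuous initial functions.

For either system put $z=x-3$. A \emph{pulse} is a maximal interval $(t_m,s_m)$ on which $|z|>1$. Its width is measured by $W_m=e^{s_m-t_m}$, and $d_m=t_m-t_{m-1}$ is the gap before it. Fix an odd number $N\ge3$. We call an initial function in $C^1[-\tau,0]$ \emph{admissible} if
\begin{itemize}
\item it has exactly $N$ pulses, with signs $\sigma_m=(-1)^m$ and $4.1<W_m<4.2$;
\item the numbers $t_1+\tau,\ d_2,\dots,d_N,\ -t_N$ all exceed $\tau/(2N)$;
\item $|z|<1.4$ throughout, $|z|<1/2$ at both ends, and $|\dot z|>1$ wherever $0.9\le|z|\le1.1$.
\end{itemize}
These functions form an open set. A property is \emph{generic} if it holds on a countable intersection of open dense subsets of this set.

The phase is the usual Poincar\'e phase for upward crossings of $x=4$. Thus $\phi(t_m)=\pi m$ for even $m$, with linear interpolation, and the return times are $t_{m+2}-t_m$. Lyapunov exponents are the growth rates, per unit time, of the singular values of the linearized return map derived below. Our bounds hold for both the lower and the upper growth rates, and for any choice of one-sided derivatives at corners.

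\medskip\noindent\textbf{Theorem 1.} \emph{Fix an odd $N\ge3$ and $K>1$. Let $\Delta>0$ be sufficiently small, $0\le\delta\le\Delta^2$ and $\tau\ge4N\ln(1/\Delta)$. Let the drive start from an admissible function.}

(a) \emph{Hyperchaos. For $0\le b_3\le K\Delta$, the drive has $N$ positive Lyapunov exponents and every admissible response has $N$ positive conditional exponents, all equal to}
\begin{equation}\label{lyap}
\frac{\ln(16/9)+O(\Delta)}{2\tau+2\ln(7/4)}.
\end{equation}
\emph{There is no GS: given one admissible response, a generic second response does not converge to it.}

(b) \emph{Lack of phase coherence. If $\delta=\Delta^2$, there is an $R$ independent of $\tau$ such that a generic drive has infinitely many return times below $R$ and infinitely many above $\tau-R$.}

(c) \emph{Drift. If $0\le b_3\le\Delta/2$, then $\phi_1-\phi_2$ grows at least linearly in time for every admissible response.}

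(d) \emph{PS. If $4\Delta/5\le b_3\le K\Delta$, there is a nonempty open set of admissible responses for which $|\phi_1-\phi_2|\le\pi/\ln(1/\Delta)$ for all $t\ge0$. For large $m$, the $m$th response pulse lags the $m$th drive pulse by $\psi_*+O(\Delta)$, where}
\begin{equation}\label{lag}
\psi_*=\ln\frac{4}{7-3\Delta/b_3}.
\end{equation}
\emph{Exactly $N$ conditional exponents are positive, and all the others are negative.}

(e) \emph{GS. If $b_3\ge5$, then $x_2-b_3x_1$ tends to zero exponentially for every response.}
\medskip

Constants in $O(\cdot)$ may depend on $N$ and $K$, but not on $\tau$, the time or the solution. For $\delta=0$ one fixed feedback function serves for every $N$.

The system of Ref.~\cite{slk06} has $a=1$, $b_1=1.2$, $b_2=1.1$ and the odd function $f$ given for $x\ge0$ by
\begin{equation}\label{pwl}
f(x)=\begin{cases}x,&0\le x\le0.8,\\ 2-1.5x,&0.8<x\le4/3,\\ 0,&x>4/3.\end{cases}
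\end{equation}

\noindent\textbf{Theorem 2.} \emph{Consider this system with positive initial functions. If $b_3>1150/591\approx1.946$, then for every $\tau>0$ any two responses to the same drive converge exponentially, and all conditional exponents are negative. If $b_3>50/21$, then moreover $x_2-(b_3/b_1)x_1\to0$. If $0\le b_3<28/15\approx1.867$ and $\tau\ge2$, some positive solution has a positive conditional exponent.}
\medskip

The argument has four parts. Part i) reduces the system to a finite-dimensional map, ii) treats the pulse widths, iii) treats the phases, and iv) proves Theorem 2.

\medskip
i) Put $g(z)=f(z+3)-3$ and
\[
c=\tfrac73,\qquad A=\tfrac{c}{c-1}=\tfrac74,\qquad\theta=\tfrac{16}9,\qquad h=2c\theta=\tfrac{224}{27}.
\]
Then $g=0$ for $|z|\le1$. For $z<-1$ we have $g=c$, with an additional $\delta$ below $-3/2$. On $(1,\theta]$ we have $g=-c$, and on $(\theta,2]$ we have $g=h-c$. For $t\ge0$ both systems take the form
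\begin{equation}\label{unit}
z=y+w,\qquad \dot y=-y+b\,g(z(t-\tau)).
\end{equation}
The drive has $b=1$ and $w=0$. The response has
\begin{equation}\label{w}
b=1-\Delta,\qquad w=3(b_3-\Delta)+b_3z_1(t).
\end{equation}
Let $\nu$ be a common bound for $|b-1|$, $\delta$, $|w|$, $|\dot w|$ and $e^{-\tau/(2N)}$. For the drive we take $\nu=\Delta^2$. For the response with $b_3\le K\Delta$ we take $\nu$ to be a constant multiple of $\Delta$, since $z_1$ and $\dot z_1$ are bounded.

We shall see that pulse $m$ creates, one delay later, a single pulse $m+N$ of the opposite sign. As $N$ is odd, the signs continue to alternate. We call the pulses in one residue class modulo $N$ a \emph{lineage}. For a negative pulse (odd $m$) we write $W_m=4+\xi_m/5$, and we let $t_m+\ln v_m$ be the time of its first crossing of $-3/2$.

\emph{An isolated pulse.} Let $b=1$ and $w=\delta=0$. Let a negative pulse with $\xi\in I=[0.3,1.8]$ act on the state $y=0$. In the variable $u=e^{t-t_m-\tau}$, Eq.~(\ref{unit}) reads $d(uy)/du=g$. The graph of $X=u|y|$ is therefore a polygon, and the level $|z|=l$ is the ray $X=lu$.

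Here $X=c(u-1)$ for $1\le u\le W$, and $X=Q:=c(W-1)$ afterwards. The result is a positive pulse on $A<u<Q$, of height $Q/W<1.8$. It exceeds $\theta$ exactly on the interval
\begin{equation}\label{notch}
\tfrac{21}5<u<\tfrac{21}5+\ell,\qquad \ell=\tfrac{21}{80}(\xi-1)_+\le0.21,
\end{equation}
where $(\cdot)_+$ is the positive part.

Shift $u$ by one more delay. The next polygon starts from zero at $u=A$. It has slope $c$ up to $u=Q$, except on the interval (\ref{notch}), where its slope is $c-h$. For $u\ge Q$ it equals
\[
c(Q-A)-h\ell=A^2\left[4+T(\xi)/5\right],\qquad T(\xi)=\gamma\min(\xi,2-\xi),\quad \gamma=\tfrac{16}9 .
\]
The tent map $T$ sends $I$ onto $[16/45,16/9]$, which lies in the interior of $I$.

The height $X/u$ is monotone on each side of the polygon, so the corners determine all level crossings. At $u=21/5$ the height is $49/36$, between $1$ and $3/2$. At $u=21/5+\ell$ the height is no larger, and $X-u=91/60-188\ell/27>0.05$. At $u=Q\in[7.14,7.84]$ it lies between $1.58$ and $1.82$. Hence there is exactly one negative pulse. It begins at $u=A^2$ and has width $4+T(\xi)/5$. It crosses $-3/2$ once at $u=(cA+h\ell)/(c-3/2)=A^2V(\xi)$, where
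\[
V(\xi)=\tfrac85+\tfrac{64}{75}(\xi-1)_+ ,
\]
and once more during its final free decay.

\emph{A pulse in the train.} Suppose now that $\nu\le\epsilon$ and that the gaps involved satisfy $e^{-d}\le\epsilon$, with $\epsilon$ small. Put $X=\sigma_{m+N}uy$. The polygon now starts from $X(1)=-p_m$, where $p_m$ is the freely decaying tail of pulse $m+N-1$:
\[
p_m=|y(s_{m+N-1})|\,e^{s_{m+N-1}-t_m-\tau}.
\]
By the calculation above, $e^{s_{m+N-1}-t_{m-1}-\tau}$ is within $O(\epsilon)$ of a number of the form $Q$ or $A[4+T(\xi)/5]$. Both lie in $[7.1,7.9]$. Therefore
\begin{equation}\label{tail}
7e^{-d_m}\le p_m\le8e^{-d_m}\qquad(m\ge2),
\end{equation}
while $|p_1|\le\nu$ by admissibility.

Compared with the isolated case, each crossing equation acquires terms from $p_m$, $b-1$, $\delta$ and $w$. These terms and their first derivatives are $O(\epsilon)$. The crossings of $\pm1$ and $-3/2$ are transversal, and the corners listed above stay a fixed distance from these levels. So these crossings persist and no new ones appear. Their times, and the derivatives of those times, change by $O(\epsilon)$.

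For the level $\theta$, the function $X-(\theta-w)u$ is strictly increasing on $1<u<W$ and strictly decreasing afterwards, with slopes bounded away from zero. Its maximum is $(\xi-1)/9+O(\epsilon)$. The two crossings thus exist on one side of a \emph{fold} $\xi=1+\kappa$, and they merge on it. Here $\kappa$ and its derivatives are $O(\epsilon)$.

We conclude that $|z|<1.9$ and, for odd $m$,
\begin{equation}\label{map}
\begin{aligned}
\xi_{m+2N}&=T(\xi_m)+O(\epsilon),\\
v_{m+2N}&=V(\xi_m)+O(\epsilon),\\
t_{m+2N}&=t_m+2\tau+2\ln A+O(\epsilon).
\end{aligned}
\end{equation}
In particular $\xi$ stays in $I$. The left sides are continuous, piecewise smooth functions of the data $(\xi,v,t)$ of the negative pulses $m$, $m+N-1$ and $m+2N-2$; the last two enter through the tails. On each side of the fold, Eq.~(\ref{map}) may be differentiated using the corresponding affine branches of $T$ and $V$, with errors $O(\epsilon)$.

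The initial pulses fit this scheme. A positive one has the width $Q/A$ belonging to some $\xi\in(3/8,3/4)$. A negative one does not reach $-3/2$, so its $\delta$ term is absent and we assign it a constant $v$.

Applying (\ref{map}) to $N$ consecutive negative pulses defines the return map $\mathcal F$. Its variables are $\xi\in I^N$ and $\eta=(t,v)\in\mathbb R^{2N}$, with one triple for each lineage. Given $w$, these data determine the entire later solution.

We also need the leading edge exactly. It solves $-p_m+bc(u-1)+b\delta j_m=(1-\sigma_{m+N}w)u$, where $j_m=(u-v_m)_+$ for odd $m>N$ and $j_m=0$ otherwise. Writing $t_{m+N}=t_m+\tau+\ln A+r_m$, we get
\begin{equation}\label{r}
r_m=\ln\frac{bc+p_m-b\delta j_m}{c}-\ln\frac{bc-1+\sigma_{m+N}w(t_{m+N})}{c-1}.
\end{equation}
By (\ref{tail}), there is an absolute constant $C\ge1$ such that
\begin{equation}\label{rb}
2e^{-d_m}-C\nu\le r_m\le4e^{-d_m}+C\nu\qquad(m\ge2).
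\end{equation}

\emph{Pulses never collide.} It remains to justify the assumption on the gaps. A pulse is held back by its predecessor, which shortens the gap behind it. We therefore bound sums of consecutive gaps simultaneously. For $1\le k\le N$ define
\[
e^{-D_k}=2C\nu\,e^{4(N-k)},\qquad H_k=D_1+\dots+D_k,\qquad H_0=0,
\]
and take $\epsilon=e^{-D_1}=O(\nu)$. For small $\nu$ we then have $|r_m|\le1/4$. We claim that
\begin{equation}\label{gaps}
t_n-t_{n-k}\ge H_k\qquad(1\le k\le N,\ n>k).
\end{equation}
The case $k=1$ is the required bound $e^{-d_n}\le\epsilon$.

We use induction on $n$; the construction of pulse $n$ involves only earlier gaps. For $n\le2N$, admissibility gives $d_n\ge\ln(1/\nu)-1/2\ge D_N$, which suffices. Now let $n=m+N>2N$. For $k=N$ we have $t_n-t_m>\tau\ge H_N$. For $k<N$,
\[
t_n-t_{n-k}=(t_m-t_{m-k})+r_m-r_{m-k}.
\]
If $t_m-t_{m-k}\ge H_k+1/2$, the claim follows. Otherwise the induction hypothesis for $t_{m-1}-t_{m-k}$ and for $t_m-t_{m-k-1}$ gives
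\[
d_m<D_k+\tfrac12,\qquad d_{m-k}>D_{k+1}-\tfrac12 .
\]
Then (\ref{rb}) yields
\[
r_m-r_{m-k}\ge\left(2e^{-1/2}-4e^{-7/2}\right)e^{-D_k}-2C\nu\ge e^{-D_k}-2C\nu\ge0 .
\]
This proves (\ref{gaps}). The reduction is thus valid for all time, with $\epsilon=O(\Delta^2)$ for the drive and $\epsilon=O(\Delta)$ for the response.

\medskip
ii) We turn to statements (a) and (b), using maximum norms throughout. By (\ref{map}), the derivative of $\mathcal F$ has norm at most $\gamma+O(\epsilon)$. Since $64/75<1$, a tangent vector in the cone $|d\eta|\le|d\xi|$ has an image with
\begin{equation}\label{cone}
|d\xi'|\ge(\gamma-O(\epsilon))|d\xi|,\qquad |d\eta'|\le(1+O(\epsilon))|d\xi| .
\end{equation}
The cone is therefore invariant, and it contains the $N$-dimensional subspace $d\eta=0$. So the $N$ largest singular values grow at the rate $\ln\gamma+O(\epsilon)$ per step. Each step lasts $2\tau+2\ln A+O(\epsilon)$, which gives (\ref{lyap}).

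Next we show that the lineages can be steered independently. Let
\[
J_0=[1.25,1.31],\qquad J_1=[0.83,0.88],\qquad J_2=[1.49,1.55].
\]
The map $T$ is monotone on each of these intervals. The images $TJ_0$, $TJ_1$, $TJ_2$ contain the $0.01$-neighborhoods of $J_0$, $J_2$, $J_1$ respectively. Call a lineage \emph{slow} if its $\xi$ eventually stays in $J_0$, and \emph{fast} if it eventually alternates between $J_1$ and $J_2$.

\medskip\noindent\textbf{Lemma.} \emph{Consider the drive, or the response to a fixed drive with $b_3\le K\Delta$. Every assignment of the labels slow and fast to the $N$ lineages is realized in every nonempty open set $\mathcal O$ of admissible functions.}
\medskip

\emph{Proof.} A \emph{sheet} of size $L$ is the graph of a $1$-Lipschitz function $\eta(\xi)$ over a closed cube of side $L$, whose points are reached at one fixed step by a continuous family of initial functions in $\mathcal O$. Vary the trailing edges of the $N$ initial pulses slightly, keeping the leading edges and $z(0)$ fixed. This changes the widths of the first $N$ negative pulses by a diagonal map with entries $1$ or $4/3$, up to an $O(\epsilon)$-Lipschitz term. It changes $\eta$ only by an $O(\epsilon)$-Lipschitz term. So a small sheet exists.

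Take a sheet of size $L\le0.01$ and follow one coordinate $\xi_i$ for two steps. If the sheet meets its fold at the first step, it does so within a slab of width $O(\epsilon)L$ in $\xi_i$. The image coordinate then exceeds $1.7$ and misses the fold at the second step. If the first fold is missed, the image coordinate is $\pm\gamma\xi_i$ plus an $O(\epsilon)$-Lipschitz function, and the second fold is confined to such a slab.

Removing at most one slab in each coordinate leaves a subcube of side $0.49L$. On it the $\xi$ component of $\mathcal F^2$ is a diagonal map with entries $\pm\gamma^2$, plus an $O(\epsilon)$-Lipschitz term. As $0.49\gamma^2>1.54$, the contraction principle and (\ref{cone}) show that the image contains a sheet of size $1.5L$. Repeating this, we reach a sheet of size $0.01$.

The rest is a covering argument of the kind used in Ref.~\cite{zg}. Under $T^2$ an interval grows by a factor of at least $\gamma^2/2>1$, unless both it and its image contain $1$. In that case its second image contains the invariant interval $[32/81,16/9]$. Hence there is an absolute $n_0$ such that each side of our cube contains a subinterval whose ends are mapped by $T^{n_0}$ to $32/81$ and $16/9$. Let $B$ be the product of these subintervals. The orbit of the point of the sheet over $\xi\in B$ satisfies
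\[
\xi(n_0)=T^{n_0}\xi+O(\epsilon),\qquad \xi(n+1)=T\xi(n)+E_n(\xi),
\]
where $T$ acts on each coordinate and $E_n=O(\epsilon)$ is continuous.

Let $B_n$, for $n\ge n_0$, be the products of the intervals $J_0,J_1,J_2$ prescribed by the labels. Fix $n_1>n_0$ and a point $\zeta_{n_1}\in B_{n_1}$. The inverse branches of $T$ define continuous functions
\[
\zeta_n(\xi)=T^{-1}\big(\zeta_{n+1}(\xi)-E_n(\xi)\big)\in B_n,\qquad n_0\le n<n_1 .
\]
Each component of $\xi(n_0)-\zeta_{n_0}(\xi)$ has opposite signs on the corresponding pair of faces of $B$. By the Poincar\'e-Miranda theorem this vector vanishes at some $\xi\in B$. For that point $\xi(n)=\zeta_n\in B_n$ for $n_0\le n\le n_1$. Compactness of $B$ allows $n_1\to\infty$. $\square$

\medskip
The distance from $J_0$ to $J_1\cup J_2$ is $0.18$. Given any sequence $\bar\xi_m$ and any $M$, the responses with $|\xi_m-\bar\xi_m|>0.08$ for some odd $m>M$ therefore form a dense set, by the Lemma. This set is also open. Apply this to all $M$ and to all index shifts of the width sequence of a given response. Convergence of two responses would force their transversal crossing times, and hence their widths, to converge. Generically this fails, which completes (a).

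For (b), let $\delta=\Delta^2$. Choose a drive in which the lineage $m\equiv0$ is slow and all others are fast, and consider only late times. Equation (\ref{r}) becomes $r_m=\ln[1+(p_m-\delta j_m)/c]$. For odd $m$ we have $j_m=(A-V(\xi_{m-2N})+O(\epsilon))_+$. This vanishes if $\xi_{m-2N}\in J_0\cup J_2$ and exceeds $0.14$ if $\xi_{m-2N}\in J_1$. Thus $r_m\ge0$ in the slow lineage.

Put $D=\ln(1000/\delta)$. If a pulse of a fast lineage has $d_m\ge D$, its gap stays above $D-1$ for four generations. The sum of the four values of $r$ is then at most
\[
(0.032\,e-0.14)\,\delta/c<-\delta/50 .
\]
So for $1\le k<N$ the quantity $G_k(n)=t_{nN+k}-t_{nN}$ drops by at least $\delta/50$ in four generations whenever $G_k-G_{k-1}\ge D$. It never changes by more than $1/2$ within four generations. Starting from $G_0=0$, induction on $k$ gives $G_k(n)\le k(D+1)$ for all large $n$.

Set $R=N(D+1)$. For large even $n$, $G_2(n)$ is a return time below $R$. The gap $d_{(n+1)N}>\tau-G_{N-1}(n)$ is part of a return time above $\tau-R$. Having one return time of each kind after the $M$th pulse is an open condition, and it is dense by the Lemma. Intersecting over $M$ proves (b).

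\medskip
iii) The phases are governed by the lags $\psi_m=t_m^{(2)}-t_m^{(1)}$, where the superscript labels the system. For the drive, $r_m=O(\Delta^2)$. For the response, expansion of (\ref{r}) gives
\[
r_m=p_m/c+\tfrac34\left[\Delta-\sigma_{m+N}\,w(t_{m+N})\right]+O(\Delta^2).
\]
Successive generations have opposite signs, so the constant term in (\ref{w}) cancels over two of them. With $p_m$ denoting the tails of the response, we obtain an equation of Adler type \cite{book}:
\begin{equation}\label{adler}
\psi_{m+2N}-\psi_m=\frac{p_m+p_{m+N}}c+\frac34\sum_{n=m+N,\,m+2N}\left[\Delta-b_3\sigma_nz_1(t_n^{(2)})\right]+O(\Delta^2).
\end{equation}

Let $b_3\le\Delta/2$. For $m\ge2$ the tails are positive, and $|z_1|<1.9$. The right side of (\ref{adler}) is then at least $0.075\Delta-O(\Delta^2)>\Delta/20$, so $\psi_m$ grows linearly in $m$. The drive emits $N$ pulses in each time $\tau+\ln A+O(\Delta^2)$. Its lead in the number of pulses therefore grows linearly as well, which proves (c).

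Now let $4\Delta/5\le b_3\le K\Delta$. By part i), the rising front of every drive pulse with $n>N$ has the same shape to leading order, whatever its width:
\begin{equation}\label{front}
\sigma_nz_1(t_n^{(1)}+\psi)=\Gamma(\psi)+O(\Delta^2),\qquad \Gamma(\psi)=\tfrac13\left(7-4e^{-\psi}\right).
\end{equation}
Indeed, the first side of the polygon starts at $\psi=-\ln A+O(\Delta^2)$ and extends at least to $\psi=\ln(48/35)+O(\Delta^2)$. Hence (\ref{front}) and its derivative in $\psi$ are valid on any fixed compact subset of $S=(-\ln A,\ln\frac43)$. On $S$ we have $1<\Gamma'<7/3$.

The number $\psi_*$ in (\ref{lag}) solves $b_3\Gamma(\psi_*)=\Delta$. Since $\Delta/b_3\in[1/K,5/4]$, there is a $\rho=\rho(K)>0$ such that $[\psi_*-3\rho,\psi_*+3\rho]$ lies in a fixed compact subset of $S$. We take the open set of admissible responses with $|\psi_m-\psi_*|<\rho$ for $m\le N$.

This set is nonempty for every admissible drive, provided $|\psi_*|$ is smaller than the distance by which $t_1+\tau$ and $-t_N$ exceed $\tau/(2N)$. To cover the remaining drives, we agree that for the \emph{response} the lower bound $\tau/(2N)$ in the definition of admissibility is relaxed to $\tau/(2N)-1$. That bound entered parts i) and ii) only through the requirement that it be at least $\ln(1/\nu)$, which still holds because $e\Delta^2\le\nu$ for the response.

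We claim that $|\psi_m-\psi_*|\le2\rho$ for all $m$. Lags change by $O(\Delta)$ per generation, so this holds for $m\le2N$. Suppose it holds for all indices below $m+2N$. The corresponding gaps of the two systems then differ by a bounded amount, so $p_m$ and $p_{m+N}$ are $O(\Delta^2)$. Equations (\ref{adler}) and (\ref{front}) give
\[
\psi_{m+2N}=\psi_m-\tfrac32b_3\left[\Gamma(\psi_m)-\Gamma(\psi_*)\right]+O(\Delta^2),
\]
and hence
\[
|\psi_{m+2N}-\psi_*|\le\left(1-\tfrac32b_3\right)|\psi_m-\psi_*|+O(\Delta^2).
\]
This proves the claim and shows that $\limsup|\psi_m-\psi_*|=O(\Delta)$. In particular $|\psi_m|<1$, so the two systems reach each phase value at times differing by less than $1$. All gaps of the drive exceed $\ln(1/\Delta)$, so $\dot\phi_1\le\pi/\ln(1/\Delta)$. The bound on $|\phi_1-\phi_2|$ follows.

To find the remaining conditional exponents, differentiate (\ref{r}) along a tangent vector of norm $1$ with the drive fixed. At the leading edge $\sigma_{m+N}\dot w=b_3[\Gamma'+O(\Delta^2)]$, while $dp_m$ and $\delta\,dj_m$ are $O(\Delta^2)$. Hence
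\[
|dt_{m+N}|\le(1-b_3/2)|dt_m|+O(\Delta^2).
\]
Apply this twice, and use $|dv'|\le64/75+O(\Delta)$ from (\ref{map}). We find that $|d\eta'|\le(1-b_3/2)|d\eta|$ whenever $|d\xi|\le|d\eta|$.

The vectors whose $d\xi$ vanishes after $n$ steps form a subspace of codimension at most $N$. By (\ref{cone}), such a vector cannot have been a nonzero member of the cone at an earlier step. Its norm has therefore shrunk by the factor $(1-b_3/2)^n$ or more. All singular values after the $N$th decay exponentially, which completes (d).

For (e), we use the identity
\begin{equation}\label{Y}
\dot Y=-Y+b_2f(x_2(t-\tau)),\qquad Y=x_2-(b_3/b_1)x_1,
\end{equation}
which holds for any $f$ when $a=1$. Since $f\ge0$, we have $\liminf Y\ge0$. Also $x_1>1.1$. For $b_3\ge5$ it follows that $x_2>5.4$ at all late times. Then $f(x_2)=0$ and $Y$ decays like $e^{-t}$. This completes the proof of Theorem 1.

The three regimes do not depend on $f$ being discontinuous. Replace each jump of (\ref{step}) by a monotone linear or smooth ramp of width at most $\Delta^2$. All the one-sided slopes at the level crossings in part i) are bounded away from zero, so each pulse spends a time $O(\Delta^2)$ on the ramps. The polygons and Eq.~(\ref{r}) change by $O(\Delta^2)$, which the existing error terms absorb. The proofs of (\ref{gaps}), (c), (e) and the locking bounds in (d) use no derivatives of $\mathcal F$ and remain valid. So does the covering step of the Lemma, applied to a cube of initial widths of fixed size. It gives locked responses to the same drive that do not converge to each other. We do not claim the statements on Lyapunov exponents or on genericity for the smoothed function.

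\medskip
iv) We finally prove Theorem 2. The idea is to measure the distance between two responses in units set by the drive. Put $F=1.2f$, with $f$ given by (\ref{pwl}).

Positive solutions stay positive, and $\limsup x_1\le\max F=0.96$. So $x_1\le0.97$ from some time on. Let $m_0\in(0,0.6]$ be a lower bound for $x_1$ on one later delay interval. Since $F\ge m_0$ on $[m_0,0.97]$, the bound persists, and $l=\liminf x_1$ is positive. Variation of constants gives $l\ge\min_{[l,0.96]}F$. If $l$ were below $F(0.96)=0.672$, this minimum would be $\min(1.2\,l,0.672)>l$. Therefore
\begin{equation}\label{range}
0.672\le\liminf x_1\le\limsup x_1\le0.96,\qquad \liminf F(x_1)\ge0.672 .
\end{equation}

Fix $x_E>1.6/b_3$. By (\ref{Y}), $\liminf Y\ge0$. At late times, $x_1>x_E$ thus implies $x_2>4/3$, where $f$ vanishes. The Lipschitz constant of $b_2f$ is $1.65$. So the difference $q=x_2-\tilde x_2$ of two responses eventually satisfies
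\begin{equation}\label{diff}
|\dot q(t)+q(t)|\le1.65\,\chi(t-\tau)\,|q(t-\tau)|,
\end{equation}
where $\chi=1$ if $x_1\le x_E$ and $\chi=0$ otherwise. Solutions of the variational equation of the response satisfy the same inequality.

For $\mu=0.672$ we have
\[
F(x)-\mu-1.65(x-\mu)=\begin{cases}0.4368-0.45x,&\mu\le x\le0.8,\\ 2.8368-3.45x,&0.8\le x\le4/3.\end{cases}
\]
This is positive for $x<2.8368/3.45$. The condition $b_3>1150/591$ says exactly that $x_E$ can be chosen below this value, and we also take it above $0.8$. By continuity there are $\mu$ slightly below $0.672$ and $\beta\in(0,1)$ such that
\begin{equation}\label{key}
1.65(x-\mu)\le\beta\,[F(x)-\mu]\qquad(\mu\le x\le x_E).
\end{equation}

Let $P=x_1-\mu$ and $\Pi(t)=F(x_1(t-\tau))-\mu$. Then $\dot P=-P+\Pi$. By (\ref{range}), both functions eventually lie between positive constants, so $\Pi/P\ge k_0>0$. Wherever $U=|q|/P$ is positive, (\ref{diff}) and (\ref{key}) give
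\[
\dot U(t)\le\frac{\Pi(t)}{P(t)}\left[\beta\,U(t-\tau)-U(t)\right].
\]
We conclude by Halanay's comparison argument \cite{hal}. Choose $\alpha>0$ with $k_0(1-\beta e^{\alpha\tau})>\alpha$, and choose $M$ so that $U<Me^{-\alpha t}$ on one late delay interval. At a first later contact with $Me^{-\alpha t}$ we would have $\dot U<-\alpha U$, which is impossible for a contact from below. Hence $q$ decays exponentially, for every $\tau$.

If $b_3>50/21$, then $\liminf x_2\ge0.56\,b_3>4/3$. Thus $f(x_2)$ eventually vanishes, and $Y\to0$ by (\ref{Y}).

If $0\le b_3<28/15$, the constants $x_1=6/7$ and $x_2=(2.2+5b_3/7)/2.65$ solve (\ref{sys}), and $0.8<x_2<4/3$. The variational equation of the response is $\dot q=-q-1.65\,q(t-\tau)$. It has a growing mode when $\tau>\arccos(-1/1.65)/\sqrt{1.65^2-1}\approx1.69$. This completes the proof of Theorem 2.

References \cite{slk06,slk08} assign the range $1.382<b_3<2.2$ at $\tau=15$ to PS and place GS above it. For positive solutions, Theorem 2 shows that the part $1.946<b_3<2.2$ already belongs to GS by the auxiliary system criterion. The lower bound $28/15$ concerns stability along all positive solutions; typical chaotic drives may synchronize the response earlier.

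\medskip
In conclusion, we have proved that coupled scalar delay equations can pass from phase drift through PS to GS, with arbitrarily many positive Lyapunov exponents and an arbitrarily large spread of return times. For the pulse trains considered, locking sets in at a coupling between $1/2$ and $4/5$ of the parameter mismatch. The $N$ expanding directions of the response all survive the locking. The loss of all but one positive exponent seen in Ref.~\cite{slk06} is therefore not necessary for PS in a delay system. These results concern the feedback (\ref{step}), with a small mismatch and a long delay. For the feedback (\ref{pwl}) and $\tau\ge2$ we have placed the threshold for exponentially stable GS of all positive solutions between $28/15$ and $1150/591$. Whether the phase difference in that system is strictly bounded near $b_3=1.382$ remains open.

\end{document}
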